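\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof of the Compactification Theorems\\ for Square Turning Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\par\medskip}
\def\C{\mathbf C}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\T{\mathbf T}
\def\Z{\mathbf Z}

\begin{document}
\maketitle

\begin{abstract}
R.~E.~Schwartz proved that compositions of quarter turns of square grids
have piecewise affine compactifications, and that in dimensions $8m+4$
these give double lattice polytope exchange transformations. We give
short proofs of both theorems. In suitable coordinates each turn moves a
point of a torus along the diagonal. The two fundamental domains of the
exchange are then the images of one box under a lower and an upper
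triangular matrix.
\end{abstract}

\section{Introduction}

\subsection{Background}

Tile $\C$ by squares of side $s$, with sides parallel to the axes and a
vertex at $z$. The {\it square turning map\/} $R_{s,z}$ gives each open
square a quarter turn about its center. Throughout, a quarter turn means
multiplication by a fixed $\omega\in\{i,-i\}$. Schwartz [{\bf S}] studied
compositions of these maps by embedding them in compact systems. Some of
these systems are {\it polytope exchange transformations\/} (PETs), which
cut a polytope into finitely many polytopes and reassemble it by
translations.

For two grids, let $G=(\Z/4)*(\Z/4)$, with generators $A_1,A_2$. Sending
them to $R_{1,0}$ and $R_{s,z}$ gives an action $g\mapsto g_{s,z}$ on $\C$.
As usual for piecewise maps, a word is defined off a locally finite union
of segments. The group also acts by the rigid motions
\begin{equation}
H(A_1)x=\omega x,\qquad H(A_2)x=1+\omega(x-1).
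\end{equation}
Let $G^0$ consist of the words with exponent sum $0$ mod $4$. For
$g\in G^0$ the motion $H(g)$ is translation by some $t_g\in\Z[i]$.
Following [{\bf S}], call $g$ {\it stationary\/} if $t_g=0$, and a
{\it drifter\/} otherwise. Changing the sign of $\omega$ conjugates $t_g$,
so it does not affect this distinction.

\subsection{The Compactifications}

The next three results are Theorems 1.6 and 1.7 and Corollary 1.8 of
[{\bf S}]. Let $\T^4=\C^2/\Z[i]^2$ and define $\Psi_s:\C\to\T^4$ by
$\Psi_s(x)=(x,x/s)$.

\begin{theorem}[Compactification]\label{one}
For irrational $s>0$, the map $\Psi_s$ is injective with dense image, and
$G$ has a piecewise affine action $g\mapsto\widehat g$ on $\T^4$ such that:
\begin{enumerate}
\item For every $z$, a translate of $\Psi_s$ conjugates the action
$g\mapsto g_{s,z}$ to the action $g\mapsto\widehat g$ on the image of that
translate.
\item Each $\widehat g$ has a constant linear part $L_g$.
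\item If $g$ is stationary, then $L_g=I$ and $\widehat g$ is a PET.
\item If $g$ is a drifter, then $L_g$ is a nontrivial complex linear
parabolic whose fixed space is parallel to $\Psi_s(\C)$.
\end{enumerate}
\end{theorem}

The second theorem allows any number of grids. We number them in the order
in which they are turned. Double lattice PETs are defined in \S\ref{def}.

\begin{theorem}\label{two}
Let $n\equiv2$ mod $4$, let $h=R_{s_n,z_n}\circ\dots\circ R_{s_1,z_1}$, and
let $k$ be the dimension of the $\Q$-span of $1/s_1,\dots,1/s_n$. There are
a double lattice PET $f$ on a parallelotope $X\subset\R^{2n}$ and a
piecewise affine map $\Psi:\C\to X$ with
$$f\circ\Psi=\Psi\circ h^2.$$
The closure of $\Psi(\C)$ is an $f$-invariant finite union of convex
polytopes of dimension $2k$. The map $\Psi$ is injective unless all the
ratios $s_j/s_1$ are rational.
\end{theorem}

\begin{corollary}\label{cor}
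Let $s$ be irrational and let $g=w^2$, where $w$ is a positive word of
length $n\equiv2$ mod $4$ involving both generators. Then $\widehat g$ is
conjugate to the restriction of a $2n$-dimensional double lattice PET to an
invariant finite union of $4$-dimensional convex polytopes. The conjugacy
is a linear embedding of tori followed by a piecewise translation.
\end{corollary}

\noindent{\bf Remark:}
Theorem \ref{two} corrects two slips in the statement in [{\bf S}]. Up to
rescaling the coordinates, our $\Psi$ is the map constructed there.

(i) The number $k$ is defined in [{\bf S}] from the $s_j$ instead of their
reciprocals. The two counts agree for generic side lengths, and whenever
only two side lengths occur, but not always. For the side lengths
$1,t,1+t,1,t,1+t$ with $t$ transcendental, the $s_j$ span a space of
dimension $2$ and their reciprocals span one of dimension $3$. The closure
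then has dimension $6$.

(ii) The exception to injectivity is not stated in [{\bf S}]. When all
ratios are rational, $\Psi$ identifies exactly those points which differ by
a common period of the grids.

\subsection{Dynamical Results}

Our formulas also give quick proofs of Theorems 1.2 and 1.3 of [{\bf S}].
A {\it periodic island\/} is a maximal open convex set of periodic points
whose orbits visit the same sequence of squares.

\begin{theorem}\label{three}
Let $s$ be irrational, and let $g\in G^0$ be nontrivial.
\begin{enumerate}
\item If $g$ is stationary, then for every $z$ the fixed points of
$g_{s,z}$ include a set of positive density and form infinitely many
islands.
\item If $g$ is a drifter, then for every $z$ the map $g_{s,z}$ has
finitely many islands of each period. It has no periodic points unless $z$
lies in the countable set $\Q[i]+s\Q[i]$.
\end{enumerate}
\end{theorem}

We do not treat Theorems 1.4 and 1.5 of [{\bf S}], which rest on the
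renormalization theory of [{\bf S1}].

\subsection{Earlier Work}

Double lattice PETs first arose from outer billiards [{\bf S2}]. The
monograph [{\bf S1}] treats the word $(A_1A_2)^2$, and [{\bf Y}] studies an
analogue with three lattices. Our comparisons and section numbers refer to
the 2013 text of [{\bf S}]. We have not compared the proofs in its 2017
revision.

In [{\bf S}], the conjugacy is proved by affine continuation for one
position of the grids, and is extended to the others by density and
compactness. Theorem \ref{two} then takes two further arguments. One shows
that a certain linear map is an involution, using a net of fixed points, a
dimension count, and a perturbation of the side lengths. The other shows
that the complement of the singular set is a parallelotope, by an induction
on universal covers. Here the conjugacy is immediate from the definitions,
the involution takes two lines, and one telescoping sum replaces the
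analysis of the singular set.

The objects we construct are Schwartz's, and the final assembly in
\S\ref{pet} follows [{\bf S}, \S4.5]. Rescaled forms of our matrices appear
in his later examples ($M$ for $n=6$ in \S5.4, and $M,N$ for $n=2$ in
\S6.4), as does a triangularity test for fundamental domains (\S5.1). What
we add is a direct derivation of these matrices for all $n$, from which the
theorem follows at once. The identity $L=NM^{-1}$ below is of the same kind
as the classical triangular factorization of a Coxeter element; see
[{\bf H}] and [{\bf L}].

\subsection{Organization}

Section 2 gives the construction and proves Theorem \ref{one}. Section 3
proves Theorem \ref{two} and Corollary \ref{cor}. Section 4, which is
independent of \S3, proves Theorem \ref{three}. The only outside results
we use are the theorems of Kronecker and Weyl on linear flows in tori.

\section{The Compactification Theorem}

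\subsection{The Main Construction}

Take any $n$ grids and write $R_j=R_{s_j,z_j}$. The squares of the $j$th
grid have their centers in $c_j+\Gamma_j$, where
$$c_j=z_j+s_j(1+i)/2,\qquad \Gamma_j=s_j\Z[i].$$
Let $Q_j$ be the open square of side $s_j$ centered at $0$. Write
$\{x\}_j$ for the point of $Q_j$ congruent to $x$ mod $\Gamma_j$, when there
is one. Then
\begin{equation}\label{turn}
R_j(x)=x+(\omega-1)\{x-c_j\}_j.
\end{equation}

Put $e=(1,\dots,1)$ and $c=(c_1,\dots,c_n)$, and let
$$B=\prod Q_j,\qquad \Lambda=\prod\Gamma_j,\qquad
\pi:\C^n\to T=\C^n/\Lambda.$$
Define $\Phi:\C\to T$ and piecewise affine maps $\widehat R_j$ of $T$ by
\begin{equation}\label{hat}
\Phi(x)=\pi(xe-c),\qquad
\widehat R_j(\pi p)=\pi\big(p+(\omega-1)\{p_j\}_j\,e\big).
\end{equation}
The maps $\widehat R_j$ do not depend on $c$. Substituting $p=xe-c$ gives
\begin{equation}\label{conj}
\widehat R_j\circ\Phi=\Phi\circ R_j,
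\end{equation}
and the two sides have the same domain. The linear part of $\widehat R_j$
is everywhere
\begin{equation}\label{lin}
L_j\,p=p+(\omega-1)p_j\,e.
\end{equation}

We have $\Phi(x)=\Phi(y)$ exactly when $x-y\in\bigcap\Gamma_j$. So $\Phi$ is
injective unless all the ratios $s_j/s_1$ are rational.

To find the closure of its image we use Kronecker's theorem
[{\bf B}, Ch.~VII, \S1]: {\it for $a\in\R^n$, the closure of $\R a+\Z^n$ is
$W+\Z^n$, where $W$ is the smallest rational subspace containing $a$.}
Here $\dim W$ is the dimension of the $\Q$-span of the $a_j$, and $W+\Z^n$
is a locally finite union of translates of $W$. Apply this to real and
imaginary parts with $a_j=1/s_j$, and multiply the $j$th coordinate by
$s_j$. We get
\begin{equation}\label{kron}
P:={\rm closure}(-c+\C e+\Lambda)=-c+V+\Lambda,
\end{equation}
where $V$ is a subspace of real dimension $2k$ containing $\C e$. The set
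$P$ is a locally finite union of translates of $V$, and $\pi(P)$ is the
closure of $\Phi(\C)$.

\subsection{Proof of Theorem \ref{one}}

Take $n=2$, with $(s_1,z_1)=(1,0)$ and $(s_2,z_2)=(s,z)$. Dividing the
second coordinate by $s$ identifies $T$ with $\T^4$ and turns $\Phi$ into a
translate of $\Psi_s$. This map is injective, and its image is dense
because $k=2$.

The map $\widehat R_j$ multiplies $u=\{p_j\}_j$ by $\omega$. Four successive
applications therefore move $p$ by
$(\omega-1)(1+\omega+\omega^2+\omega^3)ue=0$. So $A_j\mapsto\widehat R_j$
defines an action of $G$. Statement 1 is Equation \ref{conj}, and
Statement 2 follows from Equation \ref{lin}.

Now put $v(x)=(x,x-1)$. Equation \ref{lin} gives $L_jv(x)=v(H(A_j)x)$ for
$j=1,2$. Hence $L_gv(x)=v(x)+t_ge$ for $g\in G^0$. The vectors $v(x)$ span
$\C^2$, so
\begin{equation}\label{shear}
L_g\,p=p+t_g(p_1-p_2)\,e\qquad\text{for all }p\in\C^2.
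\end{equation}
If $t_g=0$, then $\widehat g$ is an invertible piecewise translation with
finitely many pieces, that is, a PET. If $t_g\ne0$, then $(L_g-I)^2=0$ and
the fixed space of $L_g$ is $\C e$. This proves Statements 3 and 4.

\section{The Double Lattice PET}

\subsection{Definitions}\label{def}

Suppose that two parallelotopes $X_1,X_2$ are each fundamental domains for
each of two lattices $\Lambda_1,\Lambda_2$. Let $f_{12}$ move each point of
$X_1$ into $X_2$ by a vector of $\Lambda_2$, and let $f_{21}$ move each
point of $X_2$ into $X_1$ by a vector of $\Lambda_1$. The
{\it double lattice PET\/} is $f=f_{21}\circ f_{12}$, acting on $X=X_1$.

We will use half-open parallelotopes, so that a fundamental domain contains
exactly one point of each coset and $f$ is defined everywhere. Accordingly,
in this section we add two edges to each $Q_j$, setting
\begin{equation}\label{half}
Q_j=\omega^{j-1}s_j\Big(\big[-\tfrac12,\tfrac12\big)
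+i\big[-\tfrac12,\tfrac12\big)\Big).
\end{equation}
Both $Q_j$ and $\omega Q_j$ are fundamental domains for $\Gamma_j$.
Equations \ref{turn} and \ref{hat} now extend $R_j$ and $\widehat R_j$ to
all points, and Equation \ref{conj} still holds. We prove Theorem \ref{two}
for the extended maps, which implies it for the original ones. The factor
$\omega^{j-1}$ matters only in \S\ref{slice}.

\subsection{Two Triangular Matrices}

Let $\widehat h=\widehat R_n\circ\dots\circ\widehat R_1$ and
$L=L_n\cdots L_1$. The idea is to describe a point by the positions
$u_1,\dots,u_n$ that it occupies in the successive squares being turned.
Define invertible triangular matrices $M$ and $N$ by
\begin{equation}
(Mu)_j=u_j+(1-\omega)\sum_{l<j}u_l,\qquad
(Nu)_j=\omega u_j+(\omega-1)\sum_{l>j}u_l.
\end{equation}

\begin{lemma}\label{key}
$LM=N$, and $\widehat h\circ\pi=\pi\circ L$ on $M(B)$.
\end{lemma}

\startproof
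For $u\in\C^n$ and $0\le j\le n$, put
$$p^{(j)}=Mu+(\omega-1)(u_1+\dots+u_j)\,e.$$
Then $p^{(0)}=Mu$ and $p^{(n)}=Nu$. The $j$th coordinate of $p^{(j-1)}$ is
$u_j$, so $L_jp^{(j-1)}=p^{(j)}$. If $u\in B$, then $\{u_j\}_j=u_j$, so also
$\widehat R_j(\pi p^{(j-1)})=\pi p^{(j)}$. Compose these for $j=1,\dots,n$.
\endproof

\begin{lemma}\label{fund}
$M(B)$ and $N(B)$ are fundamental domains for $\Lambda$.
\end{lemma}

\startproof
Given $p\in\C^n$, consider the congruences $(Mu)_j\equiv p_j$ mod
$\Gamma_j$ in the order $j=1,\dots,n$. Each has exactly one solution
$u_j\in Q_j$ once the earlier coordinates are known. For $N$, use the order
$j=n,\dots,1$ and solve for $\omega u_j\in\omega Q_j$.
\endproof

\begin{lemma}\label{inv}
If $n\equiv2$ mod $4$, then $L^2=I$.
\end{lemma}

\startproof
By Equation \ref{lin}, $Lp-p\in\C e$ for all $p$, and $Le=\omega^ne=-e$.
Hence $L(Lp-p)=p-Lp$, which says that $L^2p=p$.
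\endproof

\subsection{The Conjugacy}\label{pet}

Let $n\equiv2$ mod $4$, and set
$$X_1=M(B),\qquad X_2=N(B),\qquad \Lambda_1=\Lambda,\qquad
\Lambda_2=L(\Lambda).$$
By Lemmas \ref{key} and \ref{inv}, $L$ exchanges $X_1$ and $X_2$. Both are
fundamental domains for $\Lambda_1$ by Lemma \ref{fund}. Applying $L$ shows
that both are fundamental domains for $\Lambda_2$. So these data define a
double lattice PET $f$ on $X=X_1$.

Let $\rho:\C^n\to X$ be reduction mod $\Lambda$. Then $f_{21}=\rho$ on
$X_2$. Also $f_{12}=L\rho L$ on $X_1$, because $L\rho Lp$ lies in $X_2$ and
differs from $p$ by $L(\rho Lp-Lp)\in\Lambda_2$. Therefore
$$f=(\rho L)^2.$$
By Lemma \ref{key}, the bijection $\pi:X\to T$ conjugates $\rho L$ to
$\widehat h$, and so it conjugates $f$ to $\widehat h^2$. Define
$$\Psi(x)=\rho(xe-c).$$
Then $\pi\circ\Psi=\Phi$, and Equation \ref{conj} gives
$f\circ\Psi=\Psi\circ h^2$. The map $\Psi$ is injective exactly when $\Phi$
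is.

\subsection{The Invariant Slice}\label{slice}

It remains to describe the closure of $\Psi(\C)=X\cap(-c+\C e+\Lambda)$. By
Equation \ref{kron}, this set lies in $X\cap P$ and is dense in
${\rm int}(X)\cap P$.

Summing a geometric series gives $M(1,\omega,\dots,\omega^{n-1})=e$. By
Equation \ref{half}, every $p\in X$ therefore satisfies
$$p+\epsilon(1+i)e\in{\rm int}(X)\qquad\text{for all small }\epsilon>0.$$
Since $\C e\subset V$, this has two consequences. First, the closure of
$\Psi(\C)$ in $X$ is all of $X\cap P$. Second, any translate of $V$ that
meets $X$ meets its interior, and so cuts out a convex polytope of
dimension $2k$. Only finitely many of the translates making up $P$ meet the
bounded set $X$. Finally, $\rho L$ moves each point by a vector in
$\C e+\Lambda$, so $X\cap P$ is invariant under $f$. This completes the
proof of Theorem \ref{two}.

\subsection{Proof of Corollary \ref{cor}}

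Write $w=A_{a_n}\cdots A_{a_1}$. Apply the construction above with $c=0$,
giving the $j$th grid side $1$ if $a_j=1$ and side $s$ if $a_j=2$. Thus
$k=2$. The map
$$\Delta(p_1,p_2)=(p_{a_1},\dots,p_{a_n})$$
embeds the two-grid torus in $T$. It carries the dense image of the
diagonal onto $\Phi(\C)$, so by compactness its image is $\pi(P)$. By
Equation \ref{hat}, it intertwines $\widehat A_{a_j}$ with $\widehat R_j$,
and hence $\widehat g$ with $\widehat h^2$. So $(\pi|_X)^{-1}\circ\Delta$
conjugates $\widehat g$ to the restriction of $f$ to $X\cap P$.

\section{Periodic Points}

We return to open squares and to the two grids of \S2.2, and prove
Theorem \ref{three}.

\subsection{Stationary Words}

Each $\widehat R_j$ is defined near $\pi(0)$ and fixes it, so the same holds
for $\widehat g$. Since $L_g=I$, the map $\widehat g$ is the identity on a
small open box $U$ about $\pi(0)$. As $\Phi$ is injective, $g_{s,z}$ fixes
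$\Phi^{-1}(U)$ pointwise.

Weyl's theorem says that a dense linear action on a torus is
equidistributed. So $\Phi^{-1}(U)$ has density
${\rm vol}(U)/{\rm vol}(T)>0$. Each island lies in a single square of the
grid turned first, so there are infinitely many fixed islands.

\subsection{Drifters}

Let $g_{s,z}$ be defined at $x$. For $j=1,2$, let $C_j$ be the center of a
closed square of the $j$th grid containing $x$. Then $p=(x-C_1,x-C_2)$ is a
lift of $\Phi(x)$ to the closure of $B$.

Write $g$ as a positive word, and apply its letters to $p$ using the lifted
maps
$$q\mapsto q+(\omega-1)\{q_j\}_j\,e=L_jq+(1-\omega)\gamma e,\qquad
\gamma=q_j-\{q_j\}_j\in\Gamma_j.$$
By Equation \ref{turn}, the total displacement is $(g_{s,z}(x)-x)e$. The
points $q$ that occur are bounded in terms of $g$ and $s$, so only finitely
many $\gamma$ can occur. Since $L_je=\omega e$, the final point is
$L_gp+\mu e$, with $\mu$ in a finite set $F\subset\Z[i]+s\Z[i]$ independent
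of $x$. Equation \ref{shear} now gives
$$g_{s,z}(x)-x=t_g(C_2-C_1)+\mu.$$

If $x$ is fixed, then $C_2-C_1$ lies in the finite set $-F/t_g$. On the
other hand,
$$C_2-C_1=z+(s-1)(1+i)/2+sb-a,$$
where $a,b\in\Z[i]$ index the two squares. This forces
$z\in\Q[i]+s\Q[i]$. Since $s$ is irrational, it also leaves only finitely
many pairs $(a,b)$. The fixed points thus lie in a bounded set. Such a set
meets only finitely many of the convex pieces on which $g_{s,z}$ is
defined, so there are finitely many fixed islands. Every positive power of
$g$ is again a drifter, and applying this argument to the powers completes
the proof.

\section{References}

\noindent[{\bf B}] N. Bourbaki, {\it General Topology, Chapters 5--10},
Springer (1989).

\medskip\noindent[{\bf H}] R. B. Howlett, {\it Coxeter groups and
$M$-matrices}, Bull. London Math. Soc. {\bf 14} (1982) 137--141.

\medskip\noindent[{\bf L}] S. Ladkani, {\it On the periodicity of Coxeter
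transformations and the non-negativity of their Euler forms},
arXiv:math/0611201.

\medskip\noindent[{\bf S}] R. E. Schwartz, {\it Square Turning Maps and
their Compactifications}, arXiv:1307.0646 (2013).

\medskip\noindent[{\bf S1}] R. E. Schwartz, {\it The Octagonal PETs},
Math. Surveys and Monographs {\bf 197}, Amer. Math. Soc. (2014).

\medskip\noindent[{\bf S2}] R. E. Schwartz, {\it Outer Billiards, Quarter
Turn Compositions, and Polytope Exchange Transformations}, preprint.

\medskip\noindent[{\bf Y}] R. Yi, {\it The Triple Lattice PETs},
arXiv:1610.03814.

\end{document}
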